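\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lah}{Lah}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Touch points of the invelope]{Touch points of the invelope: compositions, face dimensions, and the number of knots in convex regression}
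\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a two-sided Brownian motion and $Y(t)=\int_0^tW(s)\dd s+t^4$. The invelope of $Y$ is the majorant $H$ of $Y$ whose second derivative is convex and changes its slope only where $H$ touches $Y$. It governs the local behavior of estimators of convex functions and log-concave densities. In 2001, Groeneboom, Jongbloed and Wellner conjectured that the touch points are isolated. We prove this conjecture and show that the touch points form a stationary point process of intensity $\frac43\E[H''(0)^2]$. We also prove a law of large numbers, with an identified constant, for the number of knots of the convex least squares estimator. This number grows like $n^{1/5}$, and the squared error divided by it converges to three quarters of the noise variance. The proofs treat the number of knots as the dimension of a random face of a polyhedral cone and estimate it by a sum over the blocks of a composition. A similar sum appears in the analysis of the Lah distribution by Kabluchko and Marynych.
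\end{abstract}

\keywords{Invelope, integrated Brownian motion, convex regression, knots, compositions, Lah distribution, conic intrinsic volumes, degrees of freedom, splines}
\subjclass[2020]{Primary: 60G15, 62G08; Secondary: 60D05, 60G55, 62G20, 52A22}

\maketitle
\tableofcontents

\section{Introduction and summary of main results}

\subsection{Introduction}
This paper concerns a random subset of the real line which arises as the scaling limit of the knots of the convex least squares estimator. Let $W$ be a standard two-sided Brownian motion with $W(0)=0$, and put
$$
Y(t):=\int_0^tW(s)\,\dd s+t^4,\qquad t\in\R.
$$

\begin{definition}\label{def:invelope}
The \textit{invelope} of $Y$ is a random function $H\in C^2(\R)$ such that
$$
H\geq Y,\qquad H''\text{ is convex},\qquad \int_\R(H-Y)\,\dd H'''=0.
$$
The elements of $Z:=\{t\in\R: H(t)=Y(t)\}$ are called \textit{touch points}.
\end{definition}

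Groeneboom, Jongbloed and Wellner~\cite[Theorem~2.1]{GJWa} proved that the invelope exists and is almost surely unique. Its second derivative is the local limit of the standard estimators of a convex regression function and of a convex density~\cite{GJWb}, and of the maximum likelihood estimator of a log-concave density~\cite{BRW}. Under monotonicity constraints, the same role is played by the slope of the convex minorant of $W(t)+t^2$. That minorant has a Markovian description due to Groeneboom~\cite{G89}. Its vertices are isolated, and their intensity and fluctuations were found in~\cite{G11}.

No such description is available for $H$. It is known from~\cite{GJWa} that $Z$ is a closed set of Lebesgue measure zero. The same paper conjectures that the points of $Z$ are isolated, so that $H$ is a cubic spline with finitely many knots in every bounded interval; see~\cite{GJbook,GJ18} for later accounts of the theory. To our knowledge, this conjecture has remained open. The regularity of $Y$ alone does not suggest the answer, since the ordinary convex minorant of integrated Brownian motion with a parabolic drift has a contact set of Hausdorff dimension $1/2$; see Sinai~\cite{Sinai}.

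\subsection{Knots in convex regression}
We shall approach $H$ through a finite-dimensional model. For $\theta\in\R^n$ write $\Delta\theta_i:=\theta_{i-1}-2\theta_i+\theta_{i+1}$, and let
$$
\cK_n:=\{\theta\in\R^n:\Delta\theta_i\geq0\text{ for all }2\leq i\leq n-1\}
$$
be the cone of convex sequences. Given a convex function $f_0$ on $[0,1]$, suppose that we observe
\begin{equation}\label{eq:model}
y_i=\theta_i^*+\sigma\xi_i,\qquad \theta_i^*=f_0(i/n),\qquad i=1,\ldots,n,
\end{equation}
where $\sigma>0$ and $\xi_1,\ldots,\xi_n$ are independent standard normal variables. The least squares estimator $\hat\theta$ is the Euclidean projection of $y$ onto $\cK_n$. An index $i$ with $\Delta\hat\theta_i>0$ is called a \textit{knot}, and $K_n$ denotes the number of knots. If $f_0''>0$, then the gap between the two knots surrounding a fixed point is $O(n^{4/5})$ in probability, measured in indices~\cite{Mammen,GJWb}. Such gap estimates bound $K_n$ from below. They say nothing about accumulation of knots, which is the issue in the conjecture.

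Our method has a parallel in the work of Kabluchko and Marynych~\cite{KM} on the Lah distribution. The $k$-dimensional faces of the cone of monotone sequences correspond to compositions of $n$ into $k$ blocks. Choose one of these faces uniformly and project a standard Gaussian vector onto the tangent cone there. The dimension of the face on which the projection lands has the distribution $\Lah(n,k)$; see~\cite{GK} and~\cite[Section~7]{KM}. The central idea of~\cite{KM} is to write this variable as a sum over the blocks of the composition. A block of length $b$ contributes a number of records with mean $1+\frac12+\cdots+\frac1b$, which leads to $\E\Lah(n,k)\sim k\log(n/k)$ for $k=o(n)$.

The variable $K_n+2$ is also the dimension of a random face, this time of $\cK_n$. Let us cut $\{1,\ldots,n\}$ into $k\approx n^{1/5}$ blocks, so that $\theta^*$ is affine on each block up to the noise level. Treating the blocks separately suggests the bound $k\log(n/k)$. This is not enough, because the cost $\log(n/k)$ of one block becomes infinite in the scaling limit. However, the logarithm is produced at the two ends of the block, and a convex sequence is controlled there by its values on the adjacent blocks. Taking this into account, we obtain a bounded cost for each block. The bound survives the limit and shows that $Z$ is locally finite.

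\subsection{Summary of results}
We prove the following.
\begin{itemize}
\item[(a)] The expected number of knots is bounded by a sum over the blocks of any composition whose adjacent blocks have comparable lengths; see Section~\ref{sec:comp}.
\item[(b)] The invelope depends on the noise in a contractive way, and every touch point is a knot of $H''$. These and other basic properties are collected in Section~\ref{sec:basic}.
\item[(c)] Almost surely, every bounded interval contains only finitely many touch points. This is the conjecture of~\cite{GJWa}, and it is proved in Section~\ref{sec:local}.
\item[(d)] The set $Z$ is a stationary point process with intensity
$$
\rho=\frac43\,\E\bigl[H''(0)^2\bigr]\in(0,\infty);
$$
see Section~\ref{sec:intensity}.
\item[(e)] If $f_0\in C^2[0,1]$ and $f_0''>0$, then
$$
\frac{K_n}{n^{1/5}}\longrightarrow\rho\int_0^1\left(\frac{f_0''(x)}{24\sigma}\right)^{2/5}\dd x
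\qquad\text{and}\qquad
\frac{\|\hat\theta-\theta^*\|^2}{\sigma^2K_n}\longrightarrow\frac34
$$
in probability; see Section~\ref{sec:global}.
\end{itemize}
Below, $c$ and $C$ are positive constants which may change from line to line. They may depend on $f_0$ and on the parameter $a$ of Section~\ref{sec:basic}, but never on $n$. Dividing~\eqref{eq:model} by $\sigma$, we assume in all proofs that $\sigma=1$.

\section{Compositions and faces of the cone of convex sequences}\label{sec:comp}

\subsection{Moments of the face dimension}
Let $h_i\in\R^n$ have coordinates $h_i(k)=\max(i-k,0)$. Every $\theta\in\R^n$ is the sum of an affine sequence and $\sum_{i=2}^{n-1}(\Delta\theta_i)h_i$. Thus, the faces of $\cK_n$ are indexed by sets of knots, or equivalently by compositions of $n-1$, and $\hat\theta$ lies in the relative interior of a face of dimension $K_n+2$. Put
$$
e:=\hat\theta-\theta^*,\qquad F:=\langle\xi,e\rangle,\qquad \gamma_i:=\langle\hat\theta-y,h_i\rangle .
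$$
The next proposition gathers standard facts. Part (b) is due to Meyer and Woodroofe~\cite{MW}, and part (c) follows an argument of Bellec and Zhang~\cite{BZ}.

\begin{proposition}\label{prop:faces}
For every $\theta^*\in\cK_n$ the following hold.
\begin{itemize}
\item[(a)] For $2\leq i\leq n-1$ we have $\gamma_i\geq0$ and $\Delta\gamma_i=e_i-\xi_i$, and $\gamma_i=0$ if $i$ is a knot. Moreover,
\begin{equation}\label{eq:F}
F=\|e\|^2+\sum_{i=2}^{n-1}\gamma_i\Delta\theta^*_i\geq\|e\|^2.
\end{equation}
\item[(b)] $\E K_n+2=\E F$.
\item[(c)] $\Var K_n\leq12\,\E F$ and $\Var\|e\|^2\leq4\,\E F$.
\end{itemize}
\end{proposition}

\begin{proof}
The vector $\hat\theta-y$ is orthogonal to $\hat\theta$ and to all affine sequences, and its scalar product with each $h_i$ is nonnegative. Hence $\gamma_i\geq 0$ and $\sum_i\gamma_i\Delta\hat\theta_i=0$. Also, $h_{i-1}-2h_i+h_{i+1}$ is the $i$-th unit vector and $F-\|e\|^2=\langle\hat\theta-y,\theta^*\rangle$. This proves (a).

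The map $\xi\mapsto e$ is $1$-Lipschitz and piecewise affine. At almost every point its derivative is the orthogonal projection $P$ onto the linear span of the face containing $\hat\theta$ in its relative interior, and $\hat\theta=Py$. Since $\tr P=K_n+2$, Gaussian integration by parts gives (b).

Next, $P\xi=\hat\theta-P\theta^*=Pe$. Therefore, the gradients of $F$ and $\|e\|^2$ are $e+Pe$ and $2Pe$. By the Gaussian Poincar\'e inequality, both variables have variance at most $4\E\|e\|^2\leq4\E F$. The second order Stein formula~\cite{BZ} states that
$$
\E\bigl(\langle\xi,g(\xi)\rangle-\operatorname{div}g(\xi)\bigr)^2=\E\|g(\xi)\|^2+\E\tr\bigl((\nabla g(\xi))^2\bigr)
$$
for every Lipschitz map $g:\R^n\to\R^n$. It gives $\E(F-K_n-2)^2\leq2\E F$, and hence $\Var K_n\leq 2\cdot4\E F+2\cdot2\E F$.
\end{proof}

\subsection{Decomposition over the blocks of a composition}
A composition $(b_1,\ldots,b_m)$ of $n$ will be called \textit{regular} if $b_1=b_m=1$ and $1/3\leq b_{j+1}/b_j\leq3$ for all $j<m$. It splits $\{1,\ldots,n\}$ into consecutive blocks of lengths $b_1,\ldots,b_m$. For a block $J$, let $J^*$ be the union of $J$ with the adjacent blocks, and let $\|\cdot\|_{J^*}$ be the Euclidean norm of the restriction to $J^*$. Define
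$$
F_J:=\sum_{i\in J}\xi_ie_i,\qquad
M_J:=|J|^{-1/2}\max_{k\in J}\Bigl|\sum_{i\in J,\,i\leq k}\xi_i\Bigr|,\qquad
\beta_J:=\min_{\lambda\text{ affine}}\|\theta^*-\lambda\|_{J^*}.
$$
By Doob's inequality, $\E M_J^4\leq C$.

\begin{lemma}\label{lem:block}
For every block $J$ of a regular composition and every $z\in\cK_n$ we have
$$
\Bigl|\sum_{i\in J}\xi_iz_i\Bigr|\leq26\,M_J\|z\|_{J^*}.
$$
\end{lemma}

\begin{proof}
The claim is trivial for the first and the last block. For any other block put $b=|J|$ and $A=\sqrt{3/b}\,\|z\|_{J^*}$. There are indices $p$ in the preceding block and $q$ in the following block with $|z_p|,|z_q|\leq A$. By convexity, $z\leq A$ on $J$.

Suppose that $z_k=-B$ with $B>3A$ for some $k\in J$. Then $z_i\leq(A-B)/2\leq-B/3$ for all integers $i$ between $(p+k)/2$ and $(k+q)/2$. There are at least $(q-p)/2\geq b/2$ such integers. Hence $B^2\leq18\|z\|_{J^*}^2/b=6A^2$, a contradiction.

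Thus $|z|\leq3A$ on $J$. A convex sequence first decreases and then increases, so the total variation of $z$ on $J$ is at most $12A$. Summation by parts bounds the sum by $15A\sqrt b\,M_J$.
\end{proof}

\begin{theorem}[Block inequality]\label{theo:block}
There is an absolute constant $C$ such that, for every $\theta^*\in\cK_n$ and every regular composition of $n$,
$$
\E K_n+2=\E F\leq C\sum_J(1+\beta_J^2),
$$
where the sum runs over all blocks.
\end{theorem}

\begin{proof}
Let $\lambda$ attain the minimum defining $\beta_J$. Writing $e=(\hat\theta-\lambda)-(\theta^*-\lambda)$ and applying Lemma~\ref{lem:block} to $\hat\theta-\lambda$, we obtain
\begin{equation}\label{eq:FJ}
|F_J|\leq26M_J\bigl(\|e\|_{J^*}+\beta_J\bigr)+|\zeta_J|,
\end{equation}
where $\zeta_J$ is centered Gaussian with variance at most $\beta_J^2$. Every index belongs to at most three sets $J^*$. Put $B=\sum_J\beta_J^2$. By the Cauchy--Schwarz inequality and~\eqref{eq:F}, every collection $\mathcal J$ of blocks satisfies
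\begin{equation}\label{eq:collection}
\sum_{J\in\mathcal J}\E|F_J|\leq C\,|\mathcal J|^{1/2}(\E F+B)^{1/2}.
\end{equation}
Taking all $m$ blocks gives $\E F\leq C\sqrt{m(\E F+B)}$. Since $\E F$ is finite, the claim follows.
\end{proof}

\begin{corollary}\label{cor:order}
Let $f_0\in C^2[0,1]$ be convex and put $\ell:=\lceil n^{4/5}\rceil$. For large $n$ there is a regular composition with $N_n\sim n^{1/5}$ blocks of length $\ell$ and $O(\log n)$ shorter blocks. For this composition $\max_J\beta_J=O(1)$. Consequently, $\E F=O(n^{1/5})$.
\end{corollary}

\begin{proof}
At the right end use blocks of lengths $\lceil\ell/2\rceil,\lceil\ell/4\rceil,\ldots,1$, and at the left end the same lengths in reverse order. Fill the rest with blocks of length $\ell$ until between $\ell$ and $2\ell-1$ indices remain, and split these into two blocks as evenly as possible. By Taylor's formula, $\beta_J^2\leq C\ell(\ell/n)^4=O(1)$.
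\end{proof}

\begin{remark}
For affine $\theta^*$, the law of $K_n+2$ is given by the conic intrinsic volumes of $\cK_n$; see~\cite{ALMT}. A composition with geometrically growing blocks at both ends then gives $\E K_n=O(\log n)$. This bound is due to Bellec~\cite{Bellec} and is the analogue of $\E\Lah(n,1)\sim\log n$. Dyadic localization of convex sequences appears in~\cite{GS}, and risk bounds of the order $\E\|e\|^2=O(n^{1/5})$ are known from~\cite{Chat,Bellec}. What we need from this section is the control of individual blocks in~\eqref{eq:FJ}, together with the absence of a logarithmic factor in Corollary~\ref{cor:order}.
\end{remark}

\section{Basic properties of the invelope}\label{sec:basic}

It is convenient to subtract the drift and to allow an arbitrary curvature $a>0$.

\begin{definition}\label{def:solution}
Let $w\in C(\R)$. A pair $(u,G)$ of continuous functions is a \textit{solution for $(w,a)$} if, in the sense of distributions,
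$$
\mu:=u''+a\geq0,\qquad G''=u-w',\qquad G\geq0,\qquad G=0\text{ on }T:=\supp\mu .
$$
The points of $T$ are called \textit{knots}.
\end{definition}

The function $u(t)+at^2/2$ is convex, so $u$ is locally Lipschitz. The function $G$ is continuously differentiable, and $G'$ vanishes wherever $G$ does. Definition~\ref{def:invelope} says exactly that
$$
u(t)=H''(t)-12t^2,\qquad G(t)=H(t)-Y(t)
$$
is a solution for $(W,24)$. All integrals against $\dd w$ or $\dd W$ below are pathwise Riemann--Stieltjes integrals of functions of locally bounded variation.

\subsection{Local bounds and uniqueness}
The first lemma is a pathwise version of the gap estimates of~\cite{Mammen,GJWa}. We write $\osc(w;I)=\sup_Iw-\inf_Iw$.

\begin{lemma}\label{lem:local}
Let $t\in\R$ and $R\geq1$, and suppose that $\osc(w;[t-r,t+r])\leq10^{-6}ar^3$ for all $r\geq R$. Then, for every solution, $T$ meets each closed interval of length $R$ contained in $[t-12R,t+12R]$, and
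$$
|u|+|u'|+|G|+|G'|\leq CR^4\qquad\text{almost everywhere on }[t-R,t+R].
$$
\end{lemma}

\begin{proof}
Let $(\alpha,\beta)$ be a component of $\R\setminus T$ meeting $[t-12R,t+12R]$. On this component $u''=-a$, so $G(x)=-ax^4/24-\int_0^xw$ up to a cubic polynomial. If the component were unbounded, the assumption on $w$ would force $G$ to become negative. Hence $\lambda:=\beta-\alpha<\infty$, and $G,G'$ vanish at $\alpha$ and $\beta$. With $p(x)=(x-\alpha)^2(\beta-x)^2$, integration by parts gives
$$
0\leq24\int_\alpha^\beta G\,\dd x=\int_\alpha^\beta p''u\,\dd x-\int_\alpha^\beta p''\,\dd w\leq-\frac{a\lambda^5}{30}+8\lambda^2\osc(w;[\alpha,\beta]).
$$
Therefore $\lambda^3\leq240\cdot10^{-6}(12R+\lambda)^3$, which implies $\lambda<R$. This is the first claim.

For $j=\pm1,\pm2$, choose two knots at distance at least $R$ in the interval of length $3R$ centered at $t+5jR$. Since $G'$ vanishes at both, the integral of $u$ between them equals the increment of $w$. Thus $|u(x_j)|\leq CR^2$ at some point $x_j$ between them. The convex function $u(x)+a(x-t)^2/2$ is then bounded by $CR^2$ at four points which are at least $2R$ apart, two on each side of $[t-R,t+R]$. It follows that $|u'|\leq CR$ and $|u|\leq CR^2$ on this interval. Finally, integrate $G''=u-w'$ twice, starting from a knot in $[t-R,t+R]$.
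\end{proof}

Call $w$ \textit{tame} if, for some constant $C_w$,
$$
\osc(w;[t-r,t+r])\leq C_w\,r\log(2+|t|+r),\qquad t\in\R,\ r\geq1.
$$
Brownian paths are almost surely tame, and adding a bounded function preserves tameness. For tame $w$, Lemma~\ref{lem:local} applies with $R=O(\log(2+|t|))$. Hence every solution satisfies
\begin{equation}\label{eq:growth}
|u(t)|+|G(t)|+|G'(t)|=O\bigl(\log^4(2+|t|)\bigr).
\end{equation}

\begin{proposition}[Contraction]\label{prop:contraction}
Let $w$ be tame, $\varphi\in C_c^\infty(\R)$ and $\tilde w(t)=w(t)+\int_0^t\varphi$. If $(u,G)$ and $(\tilde u,\tilde G)$ are solutions for $(w,a)$ and $(\tilde w,a)$, then
$$
\|\tilde u-u\|_{L^2(\R)}\leq\|\varphi\|_{L^2(\R)}.
$$
Moreover, there is at most one solution for $(w,a)$.
\end{proposition}

\begin{proof}
Put $v=\tilde u-u$ and $D=\tilde G-G$. Then $D''=v-\varphi$ and $Dv''=-\tilde G\mu-G\tilde\mu\leq0$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$, and put $\chi_L(t)=\chi(t/L)$. Then $\int(\chi_LD)''v\,\dd t\leq0$. For large $L$, this inequality and~\eqref{eq:growth} give
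$$
I(L):=\int_{-L}^Lv^2\,\dd t\leq\int\varphi v\,\dd t+\int|2\chi_L'D'+\chi_L''D|\,|v|\,\dd t
\leq\int\varphi v\,\dd t+O\bigl(L^{-1/2}\log^4L\bigr)\,I(2L)^{1/2}.
$$
By~\eqref{eq:growth} we have $I(2L)=O(L\log^8L)$, so the display yields $I(L)=O(\log^8L)$. Inserting this improved bound, we see that the last term tends to zero. Thus $\|v\|^2\leq\int\varphi v\,\dd t$, which proves the inequality. If $\varphi=0$, then $v=0$ and $D$ is affine. The two solutions have the same nonempty set of knots, on which $D=D'=0$. Hence $D=0$.
\end{proof}

If $(u,G)$ is a solution for $(w,a)$ and $r>0$, then
\begin{equation}\label{eq:scaling}
\bigl(r^{1/2}u(rt),\,r^{-3/2}G(rt)\bigr)\quad\text{is a solution for}\quad\bigl(r^{-1/2}w(rt),\,r^{5/2}a\bigr).
\end{equation}
By~\cite[Theorem~2.1]{GJWa}, scaling and Proposition~\ref{prop:contraction}, for every $a>0$ there is almost surely exactly one solution $(u_a,G_a)$ for $(W,a)$. Denote its knot set by $T_a$. The relation in Definition~\ref{def:solution} is closed under locally uniform convergence, so the unique solution is a Borel function of $(W,a)$.

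Uniqueness also shows that the processes $(u_a,G_a,G_a')$, for different $a$, are jointly stationary together with the increments of $W$. For Brownian motion, the least integer $R$ admissible in Lemma~\ref{lem:local} at $t=0$ satisfies $\P[R>r]\leq C\exp(-cr^5)$. Hence the suprema of $|u_a|,|u_a'|,|G_a|,|G_a'|$ over a bounded interval have finite moments of all orders.

\subsection{Touch points and knots}
For $\varphi\in C_c^\infty(\R)$ put
\begin{equation}\label{eq:line}
W^s(t):=W(t)+s\int_0^t\varphi(x)\,\dd x,\qquad s\in\R.
\end{equation}
By the Cameron--Martin theorem, the laws of $W^s$ and $W$ are equivalent. By Fubini's theorem, a Borel property therefore holds almost surely for $W$ if and only if, almost surely, it holds for $W^s$ for Lebesgue almost all $s$.

\begin{proposition}\label{prop:touch}
Almost surely, $\{t:G_a(t)=0\}=T_a$.
\end{proposition}

\begin{proof}
Since $T_a$ is closed, it suffices to fix a bounded open interval $I$ with rational endpoints and to show that the event ``$I$ contains a zero of $G_a$ but no knot'' has probability zero. Let $\psi\geq0$ be smooth and positive exactly on $I$, and take $\varphi=-\psi''$ in~\eqref{eq:line}. Suppose that $(u,G)$ is a solution for $(W^s,a)$ without knots in $I$. For every $s'>s$, the pair $(u,G+(s'-s)\psi)$ is then the solution for $(W^{s'},a)$, and its second component is positive on $I$. So the event occurs for at most one value of $s$.
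\end{proof}

\subsection{Moment identities}
Define
$$
\kappa(a):=\E\int_0^1u_a\,\dd W,\qquad V(a):=\E\,u_a(0)^2 .
$$
By stationarity, the function $t\mapsto\E\int_0^tu_a\,\dd W$ is additive. It is also continuous, hence linear. Integrating by parts, we get
\begin{equation}\label{eq:kappa}
\E\int\chi u_a\,\dd W=\kappa(a)\int\chi\,\dd t,\qquad\chi\in C_c^\infty(\R).
\end{equation}

\begin{proposition}\label{prop:moments}
For every $a>0$ we have
$$
\kappa(a)=\Bigl(\frac a{24}\Bigr)^{2/5}\kappa(24),\qquad
\kappa(a)=V(a)+a\,\E G_a(0),\qquad
\kappa(a)=\frac43V(a).
$$
\end{proposition}

\begin{proof}
By~\eqref{eq:scaling}, $\kappa(r^{5/2}a)=r\kappa(a)$ and $V(r^{5/2}a)=rV(a)$. This gives the first identity.

Put $v=r^{-5/2}u_{r^{5/2}a}$. Then $v''\geq-a$ and
$$
\E\int_0^1v\,\dd W=r^{-3/2}\kappa(a),\qquad \E\,v(0)^2=r^{-4}V(a).
$$
For $\chi\in C_c^\infty(\R)$ with $\chi\geq0$ and $\int\chi\,\dd t=1$ we have
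$$
-a\int\chi G_a\,\dd t\leq\int\chi G_a\,\dd v'=\int\chi vu_a\,\dd t-\int\chi v\,\dd W+\int(2\chi'G_a'+\chi''G_a)v\,\dd t .
$$
For $r=1$ the inequality is an equality, because $G_a$ vanishes on $T_a$. The last integral has mean zero by stationarity. Taking expectations, we obtain
$$
r^{-3/2}\kappa(a)\leq\E[v(0)u_a(0)]+a\,\E G_a(0),
$$
with equality for $r=1$. The case $r=1$ is the second identity. Using $2vu_a\leq v^2+u_a^2$, we conclude that
$$
r^{-3/2}\kappa(a)-\tfrac12r^{-4}V(a)\leq\kappa(a)-\tfrac12V(a),\qquad r>0.
$$
The left-hand side is thus maximal at $r=1$. Its derivative there is $-\frac32\kappa(a)+2V(a)$, which must vanish.
\end{proof}

\section{Limit theorems for the estimator: the local regime}\label{sec:local}

\subsection{Convergence around a random block}
Assume that $f_0\in C^2[0,1]$ and $f_0''>0$. Take the composition of Corollary~\ref{cor:order}. Independently of $\xi$, choose one of its $N_n$ blocks of length $\ell$ uniformly at random, and write it as $J=\{i_0+1,\ldots,i_0+\ell\}$. Define piecewise linear functions by $W_n(0)=0$ and
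\begin{align*}
W_n(i/\ell)-W_n((i-1)/\ell)&=\ell^{-1/2}\xi_{i_0+i},&
u_n(i/\ell)&=\ell^{1/2}e_{i_0+i},\\
q_n(i/\ell)&=\ell^{1/2}\bigl(\theta^*_{i_0+i}-f_0(i_0/n)-f_0'(i_0/n)\,i/n\bigr),&
G_n(i/\ell)&=\ell^{-3/2}\gamma_{i_0+i}.
\end{align*}
Outside the range $1\leq i_0+i\leq n$ we continue them as constants. Any fixed bounded interval lies in this range with probability tending to one, and we work on that event. The function $u_n+q_n$ is convex, and the atoms of $\mu_n:=(u_n+q_n)''$ are exactly the rescaled knots of $\hat\theta$. Since $\ell^{5/2}\sim n^2$, we have $q_n(t)-f_0''(i_0/n)t^2/2\to0$ locally uniformly.

The following theorem is a variant of the local limit theorem of~\cite{GJWb}. We give a proof because we need convergence jointly with the noise.

\begin{theorem}[Local limit]\label{theo:local}
Let $U$ be uniform on $[0,1]$ and independent of $W$, and put $a=f_0''(U)$. Then
$$
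(i_0/n,W_n,u_n,G_n)\overset{d}{\longrightarrow}(U,W,u_a,G_a)
$$
in $[0,1]\times C(\R)^3$, where $C(\R)$ carries the topology of locally uniform convergence.
\end{theorem}

\begin{proof}
Clearly, $(i_0/n,W_n)$ converges in distribution to $(U,W)$. Let $L\geq1$. Averaging over the choice of $J$ and using~\eqref{eq:F} and Corollary~\ref{cor:order}, we obtain
\begin{equation}\label{eq:L2}
\E\sum_{|i|\leq2L\ell+1}e_{i_0+i}^2\leq\frac{CL}{N_n}\,\E\|e\|^2\leq CL,
\end{equation}
where indices out of range are omitted. The sum on the left dominates $\int_{-2L}^{2L}u_n^2\,\dd t$. A family of convex functions which is bounded in $L^2$ on each bounded interval is relatively compact in $C(\R)$. Hence $u_n+q_n$, and with it $u_n$, is tight.

If $\mu_n$ has no atom in $[L,2L]$, then $u_n+q_n$ is affine there. Since $\min f_0''>0$, this forces $\int_L^{2L}u_n^2\,\dd t\geq cL^5$ for large $n$. By~\eqref{eq:L2}, the probability of this event is at most $CL^{-4}+o(1)$. The same holds for $[-2L,-L]$.

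The relation $\Delta\gamma_i=e_i-\xi_i$ shows that $G_n$ is the sum of an affine function, the function
$$
t\mapsto\int_0^t\Bigl(\int_0^xu_n(z)\,\dd z-W_n(x)\Bigr)\dd x,
$$
and an error which tends to zero locally uniformly in probability. Now $G_n$ vanishes at the atoms of $\mu_n$, and with probability close to one there is an atom in each of the two intervals above. So the affine part is tight, and therefore so is $G_n$.

Consider a subsequential limit $(U,W,u,G)$, and use Skorokhod's theorem to make the convergence almost sure. Then $G\geq0$ and $G''=u-W'$. The measures $\mu_n$ converge vaguely to $\mu:=u''+a$. The identity $G_n\mu_n=0$ passes to the limit and gives $G\mu=0$. Thus $(u,G)$ is a solution for $(W,a)$, and it equals $(u_a,G_a)$ by Proposition~\ref{prop:contraction}.
\end{proof}

From now on we use a Skorokhod representation of Theorem~\ref{theo:local}. By convexity, $u_n'\to u_a'$ almost everywhere and boundedly on $[0,1]$. Summation by parts gives
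$$
F_J=u_n(1)W_n(1)-\int_0^1W_n(\lfloor\ell t\rfloor/\ell)\,u_n'(t)\,\dd t.
$$
Hence, almost surely,
\begin{equation}\label{eq:three}
F_J\to\int_0^1u_a\,\dd W,\qquad
\sum_{i\in J}e_i^2\to\int_0^1u_a^2\,\dd t,\qquad
\sum_{i\in J}\gamma_i\Delta\theta_i^*\to a\int_0^1G_a\,\dd t .
\end{equation}

\subsection{Isolation of the touch points}

\begin{theorem}[Touch points are isolated]\label{theo:isolated}
Almost surely, $Z$ is locally finite and unbounded in both directions. The function $H''$ is piecewise linear, and it changes its slope exactly at the points of $Z$. Moreover, $Z$ is stationary and has finite positive intensity.
\end{theorem}

\begin{proof}
Take $f_0(x)=12x^2$, so that $a=24$. Let $X_n$ be the number of knots of $\hat\theta$ in $J$. Suppose that $T_{24}\cap(0,1)$ contains $k$ distinct points, and surround them by disjoint open subintervals of $(0,1)$. By vague convergence, $\mu_n$ has an atom in each of these subintervals for large $n$. Therefore,
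\begin{equation}\label{eq:lsc}
\#(T_{24}\cap(0,1))\leq\liminf_{n\to\infty}X_n .
\end{equation}
By Fatou's lemma and Corollary~\ref{cor:order},
$$
\E\,\#(T_{24}\cap(0,1))\leq\liminf_{n\to\infty}\frac{\E K_n}{N_n}<\infty.
$$
The set $T_{24}$ is stationary, so it is almost surely locally finite. It is the support of the second derivative of $H''$, and it equals $Z$ by Proposition~\ref{prop:touch}. It is unbounded in both directions by Lemma~\ref{lem:local}, which also shows that its intensity is positive.
\end{proof}

Since $H=Y$ and $H'=Y'$ on $Z$, it follows that $H$ is the piecewise cubic Hermite interpolant of $Y$ at the locally finite set $Z$.

\section{The intensity of the touch points}\label{sec:intensity}

Fatou's lemma gave only an upper bound on the intensity. We now compute it. In this section $a=24$, and we drop this index from the notation.

\begin{theorem}[Intensity]\label{theo:intensity}
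For every $L>0$ we have $\E\,\#(Z\cap[0,L])=\rho L$, where
$$
\rho=\kappa(24)=\frac43\,\E\bigl[H''(0)^2\bigr].
$$
\end{theorem}

\begin{remark}
The corresponding relation for the convex minorant of $W(t)+t^2$ has the factor $2$ in place of $4/3$; see~\cite{MW,G11}.
\end{remark}

The proof is an infinite-dimensional version of Proposition~\ref{prop:faces}(b). The difficulty is that the knots can now move continuously when the noise is perturbed, which could create additional degrees of freedom. We first show that the roughness of $W$ prevents this.

\subsection{The derivative of the invelope}
Let $T\subset\R$ be locally finite and unbounded in both directions. Denote by $\cS_T$ the space of continuous functions in $L^2(\R)$ which are affine between consecutive points of $T$. The \textit{hat functions} are the elements of $\cS_T$ which equal $1$ at one point of $T$ and $0$ at all others. For $g$ affine on $[\alpha,\beta]$, the integral $\int_\alpha^\beta g^2\,\dd t$ is comparable to $(\beta-\alpha)(g(\alpha)^2+g(\beta)^2)$, with absolute constants. It follows that $\cS_T$ is closed and that the hat functions span a dense subspace of it. Let $\Pi_T$ be the orthogonal projection onto $\cS_T$.

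Fix $\varphi\in C_c^\infty(\R)$ and recall~\eqref{eq:line}. By Theorem~\ref{theo:isolated}, almost surely there is a set $E\subset\R$ of full measure such that, for $s\in E$, the solution $(u^s,G^s)$ for $(W^s,24)$ exists and has a locally finite knot set $T^s$. Put $\mu^s=(u^s)''+24$.

\begin{proposition}\label{prop:derivative}
Almost surely, for almost all $s\in E$,
$$
\lim_{E\ni s'\to s}\frac{u^{s'}-u^s}{s'-s}=\Pi_{T^s}\varphi\qquad\text{in }L^2(\R).
$$
\end{proposition}

\begin{proof}
\textit{Step 1: differentiability.}
Fix $s_0\in E$. By Proposition~\ref{prop:contraction}, the map $s\mapsto u^s-u^{s_0}$ is Lipschitz from $E$ to $L^2(\R)$. It extends to $\R$ and, since the target is a Hilbert space, is differentiable almost everywhere. Call its derivative $v^s$.

For $s,s'$ in a bounded subset of $E$, Lemma~\ref{lem:local} applies at $t=0$ with a common $R$. The function $D=G^{s'}-G^s$ is nonnegative on $T^s$ and nonpositive on $T^{s'}$. It therefore has a zero in each of $[-2R,-R]$ and $[R,2R]$. Also, $\|D''\|_{L^2}\leq2|s'-s|\,\|\varphi\|_{L^2}$. Hence $s\mapsto G^s(0)$ and $s\mapsto G^s(1)$ are locally Lipschitz.

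From now on we consider only those $s\in E$ at which these three maps are differentiable. Integrating $(G^s)''=u^s-(W^s)'$ twice, we see that $\dot G(t):=\partial_sG^s(t)$ exists for every $t\in\R$ and satisfies $\dot G''=v^s-\varphi$.

\textit{Step 2: orthogonality.}
If $\tau\in T^s$, then the nonnegative function $s'\mapsto G^{s'}(\tau)$ vanishes at $s'=s$. So $\dot G(\tau)=0$. For a hat function $B$ of $T^s$, the measure $B''$ is finitely supported in $T^s$. Thus
$$
\langle v^s-\varphi,B\rangle=\int\dot G\,\dd B'=0.
$$
It remains to prove that $v^s\in\cS_{T^s}$ for almost all $s$.

\textit{Step 3: all knots lie in one null set.}
Put
$$
\mathcal N:=\Bigl\{t\in\R:\limsup_{h\downarrow0}h^{-2}\int_0^h\bigl(W(t+x)-W(t)\bigr)\,\dd x<\infty\Bigr\}.
$$
For fixed $t$, the expression under the upper limit is centered Gaussian with variance $1/(3h)$. So the upper limit is $+\infty$ with probability at least $1/2$, and hence with probability $1$ by Blumenthal's zero-one law. By Fubini's theorem, $\mathcal N$ is almost surely a Lebesgue null set.

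If $s\in E$ and $\tau\in T^s$, then $G^s$ and its derivative vanish at $\tau$. Consequently,
$$
0\leq G^s(\tau+h)=O(h^2)-\int_0^h\bigl(W(\tau+x)-W(\tau)\bigr)\,\dd x,\qquad h\downarrow0.
$$
Therefore, $T^s\subset\mathcal N$ for all $s\in E$.

\textit{Step 4: the knots have zero velocity.}
Let $I$ be a bounded open interval with rational endpoints, and let $3I$ be the concentric open interval of triple length. Denote by $E_I^0$ the set of $s\in E$ with $T^s\cap I=\varnothing$. Denote by $E_I^1$ the set of $s\in E$ for which $T^s\cap3I$ is a single point and this point lies in $I$.

Choose $\psi\in C_c^\infty(3I)$ equal to $1$ on $I$. The functions
$$
A(s):=\int\psi\,\dd\mu^s,\qquad\tilde A(s):=\int t\psi(t)\,\mu^s(\dd t)
$$
are continuous affine functionals of $u^s-u^{s_0}$. They extend to Lipschitz functions on $\R$. Thus $\tau(s):=\tilde A(s)/A(s)$ is locally Lipschitz on the open set $\{A>0\}$. For $s\in E_I^1$ it is the position of the knot in $I$, so $\tau(E_I^1)\subset\mathcal N$. The derivative of a locally Lipschitz function vanishes almost everywhere on the preimage of a null set; see~\cite{SV}. Hence $\tau'(s)=0$ for almost all $s\in E_I^1$.

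For every $\eta\in C_c^\infty(I)$ we have
$$
\int\eta''u^s\,\dd t+24\int\eta\,\dd t=
\begin{cases}
0,&\text{ if }s\in E_I^0,\\
A(s)\,\eta(\tau(s)),&\text{ if }s\in E_I^1.
\end{cases}
$$
Each of the two sets has at most countably many isolated points. At the other points we differentiate along the set. We find that, on $I$, the distribution $(v^s)''$ equals $0$ for almost all $s\in E_I^0$, and equals $A'(s)\delta_{\tau(s)}$ for almost all $s\in E_I^1$.

For each $s\in E$, the local finiteness of $T^s$ implies that the intervals $I$ with $s\in E_I^0\cup E_I^1$ cover $\R$. There are only countably many $I$. Hence, for almost all $s$, the distribution $(v^s)''$ is a locally finite measure concentrated on $T^s$. This means that $v^s\in\cS_{T^s}$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:intensity}}
Write $W(\varphi)=\int\varphi\,\dd W$. The map $s\mapsto\langle u^s,\varphi\rangle$ is Lipschitz, so Proposition~\ref{prop:derivative} gives
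$$
\E\langle u^s,\varphi\rangle-\E\langle u,\varphi\rangle=\int_0^s\E\|\Pi_{T^r}\varphi\|^2\,\dd r .
$$
By the Cameron--Martin theorem, replacing $W$ by $W^r$ amounts to inserting the density $\exp(rW(\varphi)-r^2\|\varphi\|^2/2)$. Differentiating at $s=0$, we arrive at
\begin{equation}\label{eq:stein}
\E\bigl[W(\varphi)\langle u,\varphi\rangle\bigr]=\E\|\Pi_T\varphi\|^2,\qquad\varphi\in C_c^\infty(\R).
\end{equation}

Fix a nonzero $\chi\in C_c^\infty(0,1)$ and let $\omega_j(t)=\sqrt2\sin(\pi jt)$. We sum~\eqref{eq:stein} over $\varphi=\chi\omega_j$ with $j\leq k$. The left-hand side becomes $\E\int\chi g_k\,\dd W$, where $g_k$ is the $k$-th partial sum of the sine series of $\chi u$. We have $g_k\to\chi u$ in the Sobolev space $H_0^1(0,1)$, and
$$
\Bigl|\int\chi g_k\,\dd W\Bigr|\leq C\|(\chi u)'\|_{L^2}\sup_{[0,1]}|W|.
$$
The right-hand side is integrable. By dominated convergence and~\eqref{eq:kappa}, the limit as $k\to\infty$ is $\kappa(24)\int\chi^2\,\dd t$.

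For the right-hand side of~\eqref{eq:stein}, take an orthonormal basis $(B_i)$ of $\cS_T$ and put
$$
k_T(t):=\sum_iB_i(t)^2=\sup\{g(t)^2:g\in\cS_T,\ \|g\|\leq1\}.
$$
The second expression shows that $k_T$ is a stationary process. By Parseval's identity,
$$
\sum_j\|\Pi_T(\chi\omega_j)\|^2=\int\chi^2k_T\,\dd t.
$$
Comparing the two sides, we conclude that $\E\,k_T(0)=\kappa(24)$.

Finally, let $N=\#(T\cap[0,L])$. The integral $\int_0^Lk_T\,\dd t$ is the trace of the positive contraction $\Pi_T\mathbf 1_{[0,L]}\Pi_T$. This operator has rank at most $N+2$. It fixes every hat function supported in $[0,L]$, and there are at least $N-2$ of these. Hence
$$
\Bigl|\int_0^Lk_T\,\dd t-N\Bigr|\leq2.
$$
Taking expectations gives $|\kappa(24)L-\rho L|\leq2$ for all $L$, where $\rho$ is the intensity of $T=Z$. Thus $\rho=\kappa(24)$. Proposition~\ref{prop:moments} and the relation $u(0)=H''(0)$ complete the proof. \hfill$\Box$

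\section{Limit theorems for the estimator: the global regime}\label{sec:global}

\begin{theorem}[Number of knots and squared error]\label{theo:global}
Consider the model~\eqref{eq:model} with $f_0\in C^2[0,1]$ and $f_0''>0$ on $[0,1]$. Put
$$
\Lambda:=\rho\int_0^1\left(\frac{f_0''(x)}{24\sigma}\right)^{2/5}\dd x .
$$
Then, as $n\to\infty$,
$$
\E K_n\sim\Lambda n^{1/5},\qquad\E\|\hat\theta-\theta^*\|^2\sim\frac34\,\sigma^2\Lambda n^{1/5},
$$
and the variances of $K_n$ and $\|\hat\theta-\theta^*\|^2$ are $O(n^{1/5})$. In particular, $n^{-1/5}K_n\to\Lambda$ in $L^2$, and $\|\hat\theta-\theta^*\|^2/(\sigma^2K_n)\to3/4$ in probability.
\end{theorem}

\begin{proof}
The variance bounds follow from Proposition~\ref{prop:faces}(c) and Corollary~\ref{cor:order}. To find $\E K_n$, we decompose $F$ over the blocks. By~\eqref{eq:collection}, the $O(\log n)$ short blocks contribute $O(n^{1/10}\sqrt{\log n})$ to $\E F$. The remaining blocks contribute $N_n\E F_J$, where $J$ is the random block of Section~\ref{sec:local}.

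For this block, $\E\|e\|_{J^*}^2\leq3\E\|e\|^2/N_n\leq C$. Thus~\eqref{eq:FJ} and H\"older's inequality give
$$
\E|F_J|^{4/3}\leq C\,(\E M_J^4)^{1/3}\bigl(\E(\|e\|_{J^*}+1)^2\bigr)^{2/3}+C\leq C.
$$
So the variables $F_J$ are uniformly integrable. By~\eqref{eq:three}, Proposition~\ref{prop:moments} and Theorem~\ref{theo:intensity},
\begin{equation}\label{eq:limitF}
\lim_{n\to\infty}\frac{\E F}{n^{1/5}}=\int_0^1\kappa(f_0''(x))\,\dd x=\Lambda.
\end{equation}
Proposition~\ref{prop:faces}(b) now gives $\E K_n\sim\Lambda n^{1/5}$.

Both terms of the decomposition~\eqref{eq:F} are sums of nonnegative quantities. Fatou's lemma, \eqref{eq:three} and Proposition~\ref{prop:moments} yield
$$
\liminf_{n\to\infty}\frac{\E\|e\|^2}{n^{1/5}}\geq\frac34\Lambda,\qquad
\liminf_{n\to\infty}\frac1{n^{1/5}}\,\E\sum_{i=2}^{n-1}\gamma_i\Delta\theta_i^*\geq\frac14\Lambda .
$$
By~\eqref{eq:limitF}, the sum of the two sequences tends to $\Lambda$. Hence each of them converges to its lower bound.
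\end{proof}

\begin{remark}
Distinct knots of $\hat\theta$ do not merge in the scaling limit. Indeed, let $X_n$ be the number of knots in $J$ and let $X=\#(T_a\cap(0,1))$. The argument for~\eqref{eq:lsc} gives $\liminf X_n\geq X$. On the other hand, $\limsup\E X_n\leq\Lambda=\E X$ by Theorems~\ref{theo:intensity} and~\ref{theo:global} and by~\eqref{eq:scaling}. Together these relations imply that $X_n\to X$ in $L^1$.
\end{remark}

\begin{remark}
Our proof of Theorem~\ref{theo:global} uses Gaussian errors through Proposition~\ref{prop:faces}. We do not treat other error distributions or density estimation. Theorems~\ref{theo:isolated} and~\ref{theo:intensity} are statements about the invelope itself, so they describe the limit process in those problems as well. We do not obtain a closed form for the law of $H''(0)$ or for $\rho$, nor a central limit theorem for $K_n$ analogous to that of~\cite{G11}.
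\end{remark}

\end{document}
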